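# Turing Universality and Decidability of Symmetric Analog Neural Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a finite analog Hopfield network, that is, a saturated-linear recurrent network with symmetric weights, can simulate a Turing machine. Such networks are known to be universal when driven by an external clock. Left to themselves they converge, and it has been open whether they can still carry out an unbounded computation. We show that the answer depends on the update schedule. Under parallel updates they cannot: with rational weights, halting is decidable, every halting computation takes linear time, and every accepted language lies in uniform $\mathrm{TC}^0$. Under sequential updates they can: a symmetric network with no clock input and no self-connections simulates any Turing machine with constant slowdown. For block updates, two blocks suffice for universality. If connections inside a block are forbidden, three blocks are necessary and sufficient.

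## I. Introduction

Recurrent networks with symmetric weights are a basic model of associative memory and of analog optimization [1]. Their appeal comes from an energy function that decreases along every trajectory. In discrete time and under mild hypotheses, it forces convergence to a fixed point when the neurons are updated one at a time. When they are updated together, it forces convergence to a cycle of length at most two [2]–[4].

Networks without symmetry behave very differently. Siegelmann and Sontag showed that a single finite network with rational weights can simulate a universal Turing machine [5]. Universality survives severe restrictions on the architecture, such as constant width [6]. It is therefore natural to ask how much computational power is given up in exchange for an energy function.

Existing results for symmetric networks either let the network grow or drive it from outside. Families of polynomial size can simulate polynomial-space machines, in discrete time [7] and in continuous time [8]. For Boolean networks of growing size, the update schedule is also known to affect the complexity of the dynamics [9], [10]. For a single finite analog network, the closest result is due to Šíma, Orponen and Antti-Poika [11] (see also the survey [12]). They prove Turing universality when an external oscillator supplies clock pulses forever. As they observe, a simulation without the oscillator would have to be carried by ever finer distinctions among states that approach their limit. To our knowledge, it has remained open whether this is possible. Convergence does not exclude it, since a convergent sequence of rational vectors can hold an unbounded amount of information.

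This paper answers the question for both classical update modes. Section III treats parallel updates. We bound the number of switches between linear regimes, uniformly over all initial states, and deduce that halting is decidable and that accepted languages lie in $\mathrm{TC}^0$. Section IV shows that under sequential or block updates a network can generate its own decaying clock, and can use it to simulate any asymmetric network exactly. Section V gives examples, including a consequence for coordinate descent.

## II. Background

We first fix the network model, the way in which it computes, and the notion of a switch. Throughout, $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ is the spectral norm, and $\|\cdot\|_\infty$ is the maximum norm or its induced matrix norm. We write $[s]_+=\max(s,0)$ and denote the all-ones vector by $\mathbf 1$. Scalar functions act on vectors entrywise.

### A. Network Structure

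A network on $N$ neurons has a weight matrix $W$, a bias $b$, and a state in $[0,1]^N$. Its update map is
$$F(x)=\sigma(Wx+b),\qquad \sigma(s)=[s]_+-[s-1]_+ .$$
The network is *symmetric* if $W=W^T$, and *rational* if $W$ and $b$ are rational.

A *schedule* is an ordered partition $B_1,\dots,B_p$ of the neurons into blocks. At step $t\ge1$, the block $B_j$ with $j\equiv t \pmod p$ is updated: $x_t$ agrees with $F(x_{t-1})$ on $B_j$ and with $x_{t-1}$ elsewhere. The schedule is *parallel* if $p=1$ and *sequential* if $p=N$.

A block is *independent* if $W_{ij}=0$ for all $i,j$ in the block, including $i=j$. Updating an independent block at once has the same effect as updating its neurons one after another.

### B. Computing with a Network

Following [5], a binary word $w$ is encoded by the number
$$\operatorname{code}(w)=\sum_{i=1}^{|w|}(2w_i+1)4^{-i}.$$

**Definition 1.** An *acceptor* consists of a rational network, a schedule, an initial state that is a rational affine function of $\operatorname{code}(w)$, and sets $Z_+\subseteq Z$. Both sets are finite Boolean combinations of rational half-spaces. The trajectory *halts* when it first enters $Z$, and it *accepts* if that state lies in $Z_+$.

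This includes the usual conventions, in which designated neurons signal halting and acceptance. We use two published results.

* **Universality without symmetry [5].** For every Turing machine there is a rational network, not necessarily symmetric, with parallel updates, an initial state as above, and a flag neuron $f$. If the machine does not accept $w$, the flag is always $0$. If it accepts in $T$ steps, the flag changes from $0$ to $1$ within $O(T+|w|)$ steps. By adding a neuron with a unit self-weight, we may assume that the flag then stays at $1$.
* **Arithmetic in constant depth [13].** Addition, comparison, multiplication and division of binary integers are in uniform $\mathrm{TC}^0$. This is the class defined by DLOGTIME-uniform threshold circuits of constant depth and polynomial size. It is contained in logarithmic space.

### C. Activation Patterns

The *pattern* $\pi(x)$ of a state lists the signs, in $\{-,0,+\}$, of the $2N$ numbers $(Wx+b)_i$ and $(Wx+b)_i-1$. On the states with pattern $\pi$, the map $F$ equals the affine map
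$$F_\pi(x)=P_\pi(Wx+b)+\chi_\pi . \tag{1}$$
Here $P_\pi$ projects onto the neurons whose input lies in $(0,1)$, and $\chi_\pi$ is the indicator of those whose input is at least $1$.

Since parallel trajectories can have period two, we compare patterns two steps apart.

**Definition 2.** A parallel trajectory has a *switch* at time $t\geq 0$ if $\pi(x_{t+2})\ne\pi(x_t)$.

## III. Limits of Parallel Updates

In this section, $W$ is symmetric and $x_{t+1}=F(x_t)$. We first bound the number of switches, and then the time between them.

### A. A Bounded Number of Switches

A convergent trajectory stops switching if, in the limit, every neuron stays a positive distance from its thresholds. Balavoine, Romberg and Rozell use this margin argument for a Hopfield-type network [14, Th. 2], and similar nondegeneracy conditions are standard in optimization [15]. We cannot assume a margin, because a computation hidden near the limit would use exactly the neurons that have none. We also need a bound that does not depend on the input.

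**Theorem 1.** *For every real symmetric $W$ and real $b$, there is an integer $K$ such that every parallel trajectory has at most $K$ switches.*

The proof is in Appendix A. It applies the margin argument repeatedly, at successive scales. Near a two-cycle, the deviation from the cycle obeys a homogeneous recursion, and symmetry makes its growth rate monotone. After a harmless linear part is removed, some threshold neuron has a margin relative to the size of the deviation. That neuron can then be eliminated.

### B. Halting in Linear Time

**Theorem 2.** *Consider a rational symmetric network with parallel updates and sets $Z_+\subseteq Z$ as in Definition 1.*

1. *There is a constant $C$ such that, if $x_0$ is rational with common denominator $q$, then the trajectory halts within $C\log_2(2q)$ steps or never halts.*
2. *A single algorithm decides from $W$, $b$, $Z$ and a rational $x_0$ whether the trajectory halts.*
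3. *The set of accepted rational initial states, written in binary over a common denominator, is in uniform $\mathrm{TC}^0$.*

Part 2 rules out Turing universality under every computable encoding of machines and inputs. The conclusion also holds if the word is supplied one bit per step through rational input lines that then fall silent. In that case the state after reading $w$ has denominator $2^{O(|w|)}$, and parts 1 and 2 apply from then on.

The proof uses the following lemma, which is established in Appendix B.

**Lemma 1.** *From $W$, $b$ and $Z$ one can compute an integer $C_1$ with the following property. Let $x_0$ have common denominator $q$, and put $T=C_1\lceil\log_2(2q)\rceil$. If there is no switch in $[0,T]$, then there is no switch at all, and $x_{t+2}\in Z\Leftrightarrow x_t\in Z$ for all $t\ge T$.*

*Proof of Theorem 2.* Let $q_0$ be a common denominator of $W$ and $b$, so that $x_s$ has common denominator $qq_0^s$. Put $T_s=C_1\lceil\log_2(2qq_0^s)\rceil$.

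Starting with $s=0$, simulate the network up to time $s+T_s+2$. If there is a switch at some $\tau\in[s,s+T_s]$, replace $s$ by $\tau+1$ and repeat. Otherwise stop. By Theorem 1 there are at most $K$ repetitions. When the procedure stops, Lemma 1 applied to $x_s$ shows that a trajectory that has not yet entered $Z$ never will. This proves part 2, and the algorithm does not need to know $K$.

Each repetition replaces $s$ by at most $C'(s+\log_2(2q))$, where $C'$ depends only on $W$, $b$ and $Z$. After at most $K$ repetitions the simulated time is still $O(\log(2q))$. This proves part 1.

For part 3, let $T$ be a bound on the halting time that is linear in the input length. We first recall why, for a fixed integer matrix $A$, the powers $A^k$ with $k\le T$ are computable in uniform $\mathrm{TC}^0$ (see also [16]). Choose $m=O(T)$ with $2^m>4\max(1,\|A\|_\infty)^{T+1}$. Rounding the entries of $2^{mk}(I-2^{-m}A)^{-1}$ to the nearest integer gives
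$$A_k=\sum_{j=0}^k2^{m(k-j)}A^j,$$
and $A^k=A_k-2^mA_{k-1}$ for $k\geq1$. By Cramer's rule, this takes a bounded number of integer multiplications, additions and divisions.

Call a sequence of patterns $\pi_0,\dots,\pi_T$ a *guess* if $\pi_{t+2}\ne\pi_t$ for at most $K$ values of $t$. A guess is described by $O(\log T)$ bits, so all guesses can be examined in parallel. For each guess and each $t\le T$, put
$$y_t=F_{\pi_{t-1}}\circ\dots\circ F_{\pi_0}(x_0).$$
In homogeneous coordinates, this composition is a product of boundedly many powers of integer matrices from a fixed finite list, with exponents at most $T$. Hence all the $y_t$ are computable in uniform $\mathrm{TC}^0$.

The circuit accepts if, for some guess, $y_{t+1}=F(y_t)$ for all $t<T$, some $y_t$ lies in $Z$, and the first such state lies in $Z_+$. Any guess passing the first test produces the true trajectory, and Theorem 1 guarantees that some guess passes it. ∎

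## IV. Universality Without an External Clock

We now turn to schedules with more than one block. In a symmetric network, every signal sent along a connection returns to its sender. The simulations in [7], [11] control this echo with clock signals. We also use gating, but our clock is internal and runs forever with an amplitude that tends to zero. The clock may be disturbed by the data, as long as its gate is exactly zero whenever data must pass.

### A. Exact Simulation of Asymmetric Networks

Let $y_{k+1}=\sigma(Ay_k+a)$ be any rational network on $n$ neurons. To make its dynamics invariant under scaling, define vectors in $\mathbb R^{2n+1}$ by
$$v_0=(y_0,0,1),\qquad v_{k+1}=\big([Ay_k+a]_+,\ [Ay_k+a-\mathbf 1]_+,\ 1\big).$$
Then $y_k$ is the difference of the first two parts of $v_k$, and
$$v_{k+1}=[Gv_k]_+,\qquad G=\begin{bmatrix}A&-A&a\\ A&-A&a-\mathbf 1\\ 0&0&1\end{bmatrix}.$$

**Theorem 3.** *Let $0<\delta<1$, and consider either of the following architectures:*

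*(a) three independent blocks, with $N=6n+12$ and $\nu=3$;*

*(b) two blocks, with $N=12n+18$ and $\nu=6$.*

*There is a rational symmetric network of this architecture, with $b=0$ and $\|W\|_\infty\le\delta$, that has the following property. For a set $D$ of neurons in the last block, rational numbers $\mu,\theta\in(0,1)$, and an initial state that is a rational affine function of $y_0\in[0,1]^n$,*
$$(x_{6r})_D=\mu\,\theta^r v_{\nu r}\qquad\text{for all } r\ge0. \tag{2}$$
*For $6r<t<6r+6$, the vector $(x_t)_D$ equals either $(x_{6r})_D$ or zero.*

*Proof.* When $b=0$ and $\|W\|_\infty<1$, no input reaches $1$, so $\sigma$ acts as $[\cdot]_+$. These dynamics are positively homogeneous. We may therefore use any bounded family of nonnegative initial states and scale it into the unit cube at the end.

The vectors $v_k$ are bounded uniformly in $k$ and $y_0$. For a small rational $\eta>0$, the vectors $u_k=\eta2^{-k}v_k$ thus satisfy
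$$u_{k+1}=[\tfrac12Gu_k]_+,\qquad \mathbf 1^Tu_k\le \tfrac18 2^{-k},\qquad \|G^Tu_k\|_\infty\le2^{-k}. \tag{3}$$
In both constructions, $\epsilon\le1/6400$ is a positive rational number, small enough that $\|W\|_\infty\le\delta$. We write $z_t$ for the content of the block updated at step $t$, just after that update. The initial contents of the last two blocks are $z_{-1}$ and $z_0$.

*Case (a).* Each block has coordinates $(g,\alpha,\beta,d)$. The scalar $g$ is the gate, the scalars $\alpha,\beta$ complete the clock, and $d\in\mathbb R^{2n+1}$ holds the data. Define a matrix $R$, and hence its transpose, by
$$\begin{aligned}
R(g,\alpha,\beta,d)&=(g-\mathbf 1^Td,\ \ g,\ \ 4\alpha-2g,\ \ \tfrac12Gd),\\
R^T(g,\alpha,\beta,d)&=(g+\alpha-2\beta,\ \ 4\beta,\ \ 0,\ \ \tfrac12G^Td-g\mathbf 1).
\end{aligned}$$
Take
$$W=\epsilon\begin{bmatrix}0&R&R^T\\ R^T&0&R\\ R&R^T&0\end{bmatrix}.$$
This matrix is symmetric, its blocks are independent, and $z_t=[\epsilon Rz_{t-2}+\epsilon R^Tz_{t-1}]_+$. Start with the first two blocks at zero and $z_0=(1,1,1,u_0)$. Writing $z_{2k}=\epsilon^ks_k$ and $z_{2k+1}=\epsilon^{k+1}\bar s_k$, we obtain $\bar s_{-1}=0$ and
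$$\bar s_k=[R\bar s_{k-1}+R^Ts_k]_+,\qquad s_{k+1}=[Rs_k+\epsilon R^T\bar s_k]_+ .$$

We claim that for every $k\ge0$ these vectors have the form $s_k=(g,\alpha,\beta,u_k)$ and $\bar s_k=(0,\bar\alpha,\bar\beta,0)$, where
$$g\ge2^{-k},\qquad \tfrac78g\le\alpha\le2g,\qquad 0\le\bar\alpha\le32g,\qquad 0\le\bar\beta\le200g. \tag{4}$$
For $k=0$, (3) gives $\bar s_0=(0,4,0,0)$, so the claim holds.

Assume it for $k$. The gate and the data of $\bar s_k$ vanish, so the data part of $s_{k+1}$ is exactly $[\frac12Gu_k]_+=u_{k+1}$. By (3) and (4), the other coordinates of $s_{k+1}$ are
$$\begin{aligned}
g'&=g-\mathbf 1^Tu_k+\epsilon(\bar\alpha-2\bar\beta)\in[\tfrac34g,\tfrac98g],\\
\alpha'&=g+4\epsilon\bar\beta\in[g,\tfrac98g],\\
\beta'&=4\alpha-2g\in[\tfrac32g,6g].
\end{aligned}$$
In particular, $g'\ge2^{-k-1}$ and $\frac89\le\alpha'/g'\le\frac32$. Next,
$$\bar s_{k+1}=\big[(g'+\alpha'-2\beta',\ \ 4\beta',\ \ 4\bar\alpha,\ \ \tfrac12G^Tu_{k+1}-g'\mathbf 1)\big]_+ .$$
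The first entry inside the bracket is at most $\frac94g-3g<0$, and the last part is negative by (3). The middle entries satisfy $4\beta'\le24g\le32g'$ and $4\bar\alpha\le128g\le200g'$. This proves the claim.

The block $B_3$ is updated at the multiples of $3$. Its data neurons hold $\epsilon^{3r}u_{3r}$ at time $6r$ and zero at time $6r+3$. This gives (2) with $\theta=(\epsilon/2)^3$.

*Case (b).* Each block has three layers, indexed by $j$ modulo $3$. Layer $j$ has data $d^j\in\mathbb R^{2n+1}$ and two clock neurons $g^j,h^j$. Put $c^j=g^j-h^j$ and consider the recursion
$$\begin{aligned}
d^j_t&=\big[\tfrac12Gd^{j-1}_{t-1}+\tfrac12G^Td^{j+1}_{t-1}-g^{j+1}_{t-1}\mathbf 1\big]_+,\\
g^j_t&=\big[-c^j_{t-1}-c^j_{t-2}-\mathbf 1^Td^{j-1}_{t-1}\big]_+,\\
h^j_t&=\big[c^j_{t-1}+c^j_{t-2}\big]_+ .
\end{aligned}\tag{5}$$
It has the form $s_t=[R_1s_{t-1}+R_2s_{t-2}]_+$ with $R_1$ and $R_2$ symmetric. It is therefore realized, with $z_t=\epsilon^ts_t$, by the symmetric matrix
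$$W=\begin{bmatrix}\epsilon^2R_2&\epsilon R_1\\ \epsilon R_1&\epsilon^2R_2\end{bmatrix}.$$

Let $\bar c^j_t=2$ if $j\equiv t\pmod 3$, and $\bar c^j_t=-1$ otherwise. For $t=-1,0$, set $g^j_t=[\bar c^j_t]_+$ and $h^j_t=[-\bar c^j_t]_+$. Set $d^0_0=u_0$ and all other initial data to zero. We claim that for $t\ge0$,
$$d^j_t=u_t,\ \ g^j_t\ge1\quad\text{if } j\equiv t,\qquad\qquad d^j_t=0,\ \ g^j_t=0\quad\text{otherwise}.$$

This holds at $t=0$. Assume it up to time $t-1$. By (3) and (5),
$$|c^j_k+c^j_{k-1}+c^j_{k-2}|\le \tfrac18 2^{1-k}\qquad(1\le k\le t).$$
The corresponding sum for $\bar c^j$ is zero, and the impulse response of this linear recursion is $1,-1,0,1,-1,0,\dots$. Hence $|c^j_k-\bar c^j_k|\le\frac14$ for $k\le t$. The input of $g^j_t$ is then within $\frac58$ of $\bar c^j_t$, which proves the claim for the gates.

As for the data, layer $t$ receives exactly $\frac12Gu_{t-1}$. Layer $t+1$ receives $\frac12G^Tu_{t-1}-g^{t-1}_{t-1}\mathbf 1\le0$, and layer $t-1$ receives zero. This completes the induction. Taking $D$ to be the data of layer $0$ in $B_2$ gives the theorem with $\theta=(\epsilon/2)^6$. ∎

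### B. Classification of the Schedules

The simulation in Theorem 3 runs at a vanishing amplitude. Two more neurons bring its outcome back to full scale, which completes the classification.

**Theorem 4.** *For symmetric acceptors, the following statements hold.*

1. *With parallel updates, or with two independent blocks, every accepted language is in uniform $\mathrm{TC}^0$.*
2. *With sequential updates, with any fixed number $p\ge3$ of independent blocks, or with any fixed number $p\ge2$ of arbitrary blocks, the accepted languages are exactly the recursively enumerable ones.*

*In part 2, acceptance can be signaled by a single neuron. If the simulated machine accepts $w$ in $T$ steps, this neuron reaches $1$ within $O(T+|w|)$ steps and stays there. Otherwise it is always $0$.*

*Proof.* For parallel updates, part 1 follows from Theorem 2. With two independent blocks, the input of each block depends only on the other. The block that has just been updated is therefore left unchanged by $F$, so $x_{t+1}=F(x_t)$ for all $t\ge1$. The state $x_1$ is computable from $w$ in uniform $\mathrm{TC}^0$, and Theorem 2 applies to it.

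In part 2, every accepted language is recursively enumerable, by direct simulation. Conversely, apply Theorem 3 to the network of [5] for a given machine. Let $i\in D$ be the neuron that holds coordinate $f$ of the first part of $v_k$. This coordinate is $0$ while the flag is $0$, and at least $1$ once the flag is $1$.

Add neurons $\omega_1\in B_1$ and $\omega_2\in B_2$, with zero bias and zero initial state. Join $\omega_1$ to $i$ with weight $1$ and to $\omega_2$ with weight $2$. In case (a), the blocks remain independent. As long as neuron $i$ is zero, the new neurons stay at zero and affect nothing.

If the machine accepts, neuron $i$ first becomes positive at a time $6r=O(T+|w|)$, with value at least $\mu\theta^r$. The next step passes this value to $\omega_1$. All weights into $\omega_1$ and $\omega_2$ are nonnegative. Whatever the other neurons do afterwards, each sweep through the blocks therefore raises the state $s$ of $\omega_1$ to at least $\min(1,4s)$. It reaches $1$ after $O(r+1)$ sweeps and stays there. Take $Z=Z_+=\{x:x_{\omega_1}=1\}$.

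Finally, splitting the independent blocks of case (a), after adding isolated neurons if needed, gives every $p\ge3$ and the sequential schedule. ∎

## V. Examples

### A. Sharpness of the Time Bound

The single neuron $x_{t+1}=\sigma(2x_t)$, started at $1/q$, first reaches $1$ after $\lceil\log_2q\rceil$ steps. The order of the bound in part 1 of Theorem 2 is therefore optimal.

### B. Gradient Descent and Coordinate Descent

Apply Theorem 3(a) to the network of [5] for a universal machine, and put $H=I-W$. This fixed rational matrix has unit diagonal and eigenvalues in $[1-\delta,1+\delta]$. Consider minimizing $\frac12x^THx$ over the unit cube.

Exact cyclic coordinate descent is the sequential dynamics of the network. Each sweep multiplies $\|x\|_\infty$ by at most $\delta$. Nevertheless, given a rational starting point, it is undecidable whether the coordinate $i$ from the proof of Theorem 4 ever becomes positive.

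Projected gradient descent with a rational step $\tau$ is the parallel dynamics with weights $I-\tau H$. For that method the same question is decidable by Theorem 2, for this and every other rational quadratic objective.

## VI. Conclusion

Whether a finite symmetric analog network needs an external clock to be Turing universal depends on its schedule. With parallel updates it does: an autonomous network switches a bounded number of times and accepts only languages in $\mathrm{TC}^0$. With sequential updates it does not, and an unbounded computation can run inside a trajectory that converges geometrically.

Our simulations use exact arithmetic, as do those of [5] and [11]. We have not estimated the constant $K$ or determined which languages in $\mathrm{TC}^0$ occur. Smooth activation functions and continuous time also remain to be treated.

## Appendix A: Proof of Theorem 1

We begin with a summation argument of Łojasiewicz type, in a form that is uniform over trajectories (compare [17]). Its second hypothesis is an error bound of the kind used for quadratic programs in [18].

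**Lemma 2.** *Let $\Lambda\subset\mathbb R$ be finite and nonempty, let $J$ be a compact interval, and let $c,C,\delta>0$. There is an integer $n$ with the following property. Suppose that $e_t\in J$ and $d_t\ge0$ satisfy*
$$e_t-e_{t+1}\ge c\,d_t^2,\qquad \operatorname{dist}(e_{t+1},\Lambda)\le C d_t^2 \tag{6}$$
*for all $t$. Then, after removing at most $n$ times, the time axis splits into at most $n+1$ intervals $I$ with $\sum_{t\in I}d_t\le\delta$.*

*Proof.* For $s\in[e_{t+1},e_t]$, (6) gives $\operatorname{dist}(s,\Lambda)\le(1+C/c)(e_t-e_{t+1})$. Hence
$$\int_{e_{t+1}}^{e_t}\frac{ds}{\sqrt{\operatorname{dist}(s,\Lambda)}}\ \ge\ \sqrt{\frac{e_t-e_{t+1}}{1+C/c}}\ \ge\ \frac{c\,d_t}{\sqrt{c+C}} .$$
The integrand is integrable on $J$, so $\sum_td_t\le L$ for a constant $L$ depending only on $\Lambda,J,c,C$.

Now extend an interval until the next time would make its sum exceed $\delta$, remove that time, and start again. Each removal uses up more than $\delta$ of the total, so there are at most $L/\delta$ removals. ∎

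Next we describe the dynamics near a two-cycle. A *coordinate cone* is a product of $N$ factors, each equal to $\{0\}$, $\mathbb R$, $[0,\infty)$ or $(-\infty,0]$. We call a coordinate *linear* if its factor is $\mathbb R$, and *rectifying* if its factor is a half-line.

Let $\mathcal C_t$ be coordinate cones with $\mathcal C_{t+2}=\mathcal C_t$, and let $\Pi_t$ be the projection onto $\mathcal C_t$. A *homogeneous trajectory* is a sequence with
$$\xi_0\in\mathcal C_0,\qquad \xi_{t+1}=\Pi_{t+1}(W\xi_t). \tag{7}$$
It *switches* at time $t$ if $W\xi_t$ and $W\xi_{t+2}$ have different signs, in $\{-,0,+\}$, at some rectifying coordinate of $\mathcal C_{t+1}$. There are finitely many pairs of cones, so all constants below can be chosen to depend only on $W$.

**Lemma 3.** *If $\xi_1\ne0$, then every $\xi_t$ is nonzero. Put*
$$\hat\xi_t=\xi_t/|\xi_t|,\qquad \rho_t=|\xi_{t+1}|/|\xi_t|,\qquad d_t=|\hat\xi_{t+2}-\hat\xi_t| .$$
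*Then $\rho_t\ge\rho_*$ for $t\ge1$, and $e_t=-\rho_t^2\in[-\|W\|^2,0]$ satisfies (6). The constants $\rho_*,c,C>0$ and the set $\Lambda$ depend only on $W$.*

*Proof.* Checking each coordinate gives $\langle\Pi_tu,u\rangle=|\Pi_tu|^2$, and $\langle\zeta,u\rangle\le\langle\zeta,\Pi_tu\rangle$ for $\zeta\in\mathcal C_t$. If $\zeta\in\mathcal C_t$ satisfies $\Pi_{t+1}(W\zeta)=\xi_{t+1}$, the symmetry of $W$ therefore yields
$$|\xi_{t+1}|^2=\langle\xi_{t+1},W\zeta\rangle=\langle W\xi_{t+1},\zeta\rangle\le\langle\xi_{t+2},\zeta\rangle . \tag{8}$$

The map $\zeta\mapsto\Pi_{t+1}(W\zeta)$ is linear on each of finitely many polyhedral cones whose union is $\mathcal C_t$. Fix finitely many generators for each of these cones. By Carathéodory's theorem, $\xi_{t+1}$ is a nonnegative combination of linearly independent images of generators of one cone. The coefficients are $O(|\xi_{t+1}|)$, so we may choose $\zeta$ with $|\zeta|\le|\xi_{t+1}|/\rho_*$ for a constant $\rho_*>0$. Then (8) gives $|\xi_{t+2}|\ge\rho_*|\xi_{t+1}|$.

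Taking $\zeta=\xi_t$ in (8) gives $\rho_t\le\rho_{t+1}(1-d_t^2/2)$. Consequently,
$$\rho_{t+1}^2-\rho_t^2\ge\rho_{t+1}(\rho_{t+1}-\rho_t)\ge\rho_*^2d_t^2/2,$$
which is the first inequality in (6).

For the second, let $P$ and $P'$ be the coordinate projections onto the supports of $\xi_{t+1}$ and $\xi_{t+2}$. Put $M=PWP'WP$ and $z=\hat\xi_{t+1}$. We have $PW\hat\xi_t=\rho_tz$ and $P'Wz=\rho_{t+1}\hat\xi_{t+2}$. Thus the Rayleigh quotient $\vartheta=\langle z,Mz\rangle$ equals $\rho_{t+1}^2$, and
$$|(M-\vartheta)z|\le|(M-\rho_t\rho_{t+1})z|=\rho_{t+1}|PW(\hat\xi_{t+2}-\hat\xi_t)|\le\|W\|^2d_t .$$

If $\vartheta$ is not an eigenvalue of $M$, it lies between consecutive eigenvalues $\lambda<\lambda'$. Since $(M-\lambda)(M-\lambda')$ is positive semidefinite, we obtain Temple's inequality
$$(\vartheta-\lambda)(\lambda'-\vartheta)\le|(M-\vartheta)z|^2 .$$
So $\vartheta$ is within $2\|W\|^4d_t^2/(\lambda'-\lambda)$ of an eigenvalue. Only finitely many matrices $M$ occur, and we let $\Lambda$ consist of the negatives of their eigenvalues. ∎

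**Lemma 4.** *The number of switches of a homogeneous trajectory is bounded by a constant depending only on $W$.*

*Proof.* We use induction on the total number of rectifying coordinates in $\mathcal C_0$ and $\mathcal C_1$. If there are none, there are no switches.

*Step 1: removing the part that no rectifier sees.* Let $S_t$ be the orthogonal projection onto the span of $\mathcal C_t$. Call a two-periodic sequence of linear subspaces $V_t$ *hidden* if
$$V_t\subseteq\mathcal C_t\qquad\text{and}\qquad S_{t+1}WV_t\subseteq V_{t+1}.$$
Sums of hidden sequences are hidden, so we may take $(V_t)$ to be the largest one.

Vectors in $V_t$ are supported on linear coordinates. Hence, for $v\in V_t$, the vector $Wv$ vanishes on the rectifying coordinates of $\mathcal C_{t+1}$, and
$$\Pi_{t+1}\big(W(\zeta+v)\big)=\Pi_{t+1}(W\zeta)+S_{t+1}Wv .$$
Subtracting from $\xi_0$ its projection onto $V_0$ therefore changes no switch. Moreover, if $\xi_t\perp V_t$ and $v\in V_{t+1}$, then
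$$\langle\xi_{t+1},v\rangle=\langle W\xi_t,v\rangle=\langle\xi_t,S_tWv\rangle=0 .$$
We may thus assume that $\xi_t\perp V_t$ for all $t$. If $\xi_1=0$, there is at most one switch, so we may also assume that Lemma 3 applies.

*Step 2: finding a margin.* We claim that there is $\gamma>0$, independent of the trajectory, with the following property. If $s\ge1$ and $d_s\le\gamma$, then for some $t^*\in\{s,s+1\}$ and some rectifying coordinate $i$ of $\mathcal C_{t^*+1}$,
$$|(W\hat\xi_{t^*})_i|>\gamma . \tag{9}$$

Otherwise, take counterexamples with $\gamma\to0$ and $s$ of fixed parity. Pass to a subsequence along which $\hat\xi_s,\hat\xi_{s+1},\rho_s,\rho_{s+1}$ converge to $\zeta,\zeta',\rho,\rho'$. Then $\zeta$ is a unit vector orthogonal to $V_s$, we have $\rho,\rho'\ge\rho_*$, and
$$\Pi_{s+1}(W\zeta)=\rho\zeta',\qquad \Pi_s(W\zeta')=\rho'\zeta .$$
In addition, $W\zeta$ and $W\zeta'$ vanish on the rectifying coordinates of $\mathcal C_{s+1}$ and $\mathcal C_s$, respectively. So $\zeta$ and $\zeta'$ are supported on linear coordinates, and the two equations remain true with $S$ in place of $\Pi$. The lines spanned by $\zeta$ and $\zeta'$ then form a hidden sequence. This gives $\zeta\in V_s$, a contradiction.

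*Step 3: eliminating a rectifier.* Apply Lemma 2 to the times $t\ge1$, with $\delta=\gamma/(1+\|W\|)$. Let $[s,s']$ be one of the resulting intervals, possibly with $s'=\infty$, and take $t^*$ and $i$ from (9).

For all $t\in[s,s'+2]$ of the same parity as $t^*$, we have $|\hat\xi_t-\hat\xi_{t^*}|\le\delta$. The numbers $(W\xi_t)_i$ at these times thus have one strict sign. Replace the $i$th factor of $\mathcal C_{t^*+1}$ by $\mathbb R$ if these numbers lie in that half-line, and by $\{0\}$ otherwise.

Recursion (7) is unchanged for $t\in[s,s'+2]$. Every switch in $[s+1,s']$ is therefore a switch of a homogeneous trajectory, started at $\xi_{s+1}$, with one rectifying coordinate fewer. By induction, each interval contains boundedly many switches. The numbers of intervals and of removed times are also bounded. ∎

*Proof of Theorem 1.* We use the classical energy for parallel updates [2], [3],
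$$E(x,y)=\tfrac12|x|^2+\tfrac12|y|^2-x^TWy-b^T(x+y),$$
which is symmetric in its two arguments. Put $e_t=E(x_t,x_{t+1})$ and $d_t=|x_{t+2}-x_t|$. The point $x_{t+2}$ minimizes the $1$-strongly convex function $E(\cdot,x_{t+1})$ over the cube. Hence $e_t-e_{t+1}\ge\frac12d_t^2$.

To verify the second inequality in (6), freeze the coordinates of $(x_{t+2},x_{t+1})$ that equal $0$ or $1$. Let $Q$ be the restriction of $E$ to the resulting affine subspace. At this point, the free partial derivatives in the first argument vanish. Those in the second argument are entries of $W(x_t-x_{t+2})$. Thus $|\nabla Q|\le\|W\|d_t$.

If the quadratic $Q$ has a critical point, with value $\lambda$, diagonalizing it gives $|Q-\lambda|\le C|\nabla Q|^2$. If it has none, $|\nabla Q|$ is bounded away from zero, and the same inequality holds on the cube with $\lambda=0$. Only finitely many $Q$ occur, so (6) holds with constants independent of the trajectory.

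Now let $\bar x_t$ be any trajectory with $\bar x_{t+2}=\bar x_t$. Define the $i$th factor of $\mathcal C_{t+1}$ from the input $u=(W\bar x_t+b)_i$ as
$$[0,\infty)\ \text{ if } u=0,\qquad (-\infty,0]\ \text{ if } u=1,\qquad \mathbb R\ \text{ if } 0<u<1,\qquad \{0\}\ \text{ otherwise}.$$
There is a radius $r(\bar x)>0$ such that $|x-\bar x_t|<r(\bar x)$ implies
$$F(x)-\bar x_{t+1}=\Pi_{t+1}\big(W(x-\bar x_t)\big).$$
We take the radius small enough that, in this ball, $\pi(x)$ is determined by the signs of $W(x-\bar x_t)$ on the rectifying coordinates of $\mathcal C_{t+1}$.

By compactness, there is $\delta>0$ such that every state $x$ with $|F(F(x))-x|\le\delta$ admits such a periodic trajectory with
$$\max\big(|x-\bar x_0|,\ |F(x)-\bar x_1|\big)+\delta<r(\bar x). \tag{10}$$
Indeed, counterexamples with $\delta\to0$ would accumulate at a fixed point of $F\circ F$. The trajectory of that point would eventually satisfy (10) along the convergent subsequence.

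Apply Lemma 2 with this $\delta$, and let $[s,s']$ be one of the intervals. Choose $\bar x$ from (10) for $x=x_s$. Then $|x_t-\bar x_{t-s}|<r(\bar x)$ for all $t\in[s,s'+2]$. From time $s+1$ to time $s'+2$, the differences $x_t-\bar x_{t-s}$ thus follow a homogeneous trajectory, and every switch in $[s+1,s']$ is a switch of that trajectory.

Lemma 4 bounds the number of switches in each interval. Lemma 2 bounds the numbers of intervals and of removed times. None of these bounds depends on $x_0$. ∎

## Appendix B: Proof of Lemma 1

We use the standard dominant-root argument for linear recurrences (see, e.g., [19]). There are finitely many pairs of patterns, so it suffices to compute a constant for each pair $\pi_0=\pi(x_0)$, $\pi_1=\pi(x_1)$.

Define $y_0=x_0$ and $y_{t+1}=F_{\pi_{t\bmod 2}}(y_t)$. If there is no switch before time $s$, then $y_t=x_t$ for $t\le s+2$. By (1), we can write $y_{2k+2}=\chi_{\pi_1}+\zeta_k$ with $\zeta_k$ in the range of $P_{\pi_1}$, and
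$$\zeta_{k+1}=M\zeta_k+c,\qquad M=P_{\pi_1}WP_{\pi_0}WP_{\pi_1}.$$
The matrix $M$ is symmetric and positive semidefinite. Both $M$ and $c$ are rational and depend only on the network and the two patterns. Let $c'$ be the orthogonal projection of $c$ onto $\ker(I-M)$.

If $c'\ne0$, then $\langle c',\zeta_k-\zeta_0\rangle=k|c'|^2$. For $k>\sqrt N/|c'|$, the points $y_2$ and $y_{2k+2}$ cannot both lie in the cube. A switch must then occur within a computable constant time, and the lemma holds vacuously for large $C_1$.

If $c'=0$, choose a rational $\zeta^*$ with $(I-M)\zeta^*=c$. Then $\zeta_k=\zeta^*+M^k(\zeta_0-\zeta^*)$. Let $\Lambda$ consist of $1$ and the positive eigenvalues of $M$. Let $\ell$ be one of the finitely many rational affine functions that define the patterns and the set $Z$. For $j\in\{0,1\}$ and $k\ge1$, the spectral decomposition of $M$ gives
$$\ell(y_{2k+2+j})=\sum_{\lambda\in\Lambda}a_\lambda(x_0)\,\lambda^k . \tag{11}$$
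Each $a_\lambda$ is an affine function. Its coefficients are computable elements of the number field generated by $\Lambda$, whose degree we denote by $\Delta$.

Choose a positive integer $m$ whose product with each of these coefficients is an algebraic integer. Then $mq\,a_\lambda(x_0)$ is an algebraic integer whose conjugates have modulus at most $C_2q$, for a computable $C_2\ge1$. If it is nonzero, its norm has modulus at least $1$, and so
$$(C_2q)^{1-\Delta}\le|mq\,a_\lambda(x_0)|\le C_2q .$$

Let $\kappa>1$ be a rational lower bound for all ratios $\lambda'/\lambda$ with $\lambda<\lambda'$ in $\Lambda$. As soon as $\kappa^k>|\Lambda|(C_2q)^\Delta$, the nonzero term of (11) with the largest $\lambda$ determines the sign of the sum. If there is no nonzero term, the sum vanishes for all $k\ge1$. For a computable $C_1$ we therefore have
$$\operatorname{sign}\ell(y_{t+2})=\operatorname{sign}\ell(y_t)\qquad\text{for all } \ell \text{ and all } t\ge T=C_1\lceil\log_2(2q)\rceil. \tag{12}$$

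Suppose that the first switch occurs at a time $s>T$. Then $y_s=x_s$ and $y_{s+2}=x_{s+2}$, so (12) gives $\pi(x_{s+2})=\pi(x_s)$, a contradiction. Hence there is no switch, and $y_t=x_t$ for all $t$. The statement about $Z$ now follows from (12). ∎
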